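\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage[small]{caption}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dk}{\delta\kappa_\lambda}

\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\LARGE\bf A Floor for the Higgs Self-Coupling\\[6pt] at Future Lepton Colliders}

\vspace{1cm}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\hrule \vspace{0.3cm}
\noindent {\sffamily\bfseries Abstract}\\[0.1cm]
I show that new physics neutral under the Standard Model can populate only a wedge in the plane of the $Zh$ cross section and the Higgs self-coupling. Consider a renormalizable Higgs portal sector with any number of fields, a stable vacuum, and couplings within the unitarity limit. If it depletes the $Zh$ rate by a fraction $z$, then at leading order the self-coupling shifts by $-17z\le\dk\le195z$. The derivation uses neither naturalness nor an expansion in heavy masses, and explicit models come within a few percent of both edges. A long-lived metastable vacuum only moves the lower edge to $-22z$. For this class of theories, a $0.3\%$ measurement of $Zh$ gives $\dk\ge-5\%$, compared with $-18\%$ from the single-operator fit projected for FCC-ee.
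\vspace{0.3cm}
\hrule
\end{titlepage}

\section{Introduction}

We know where the minimum of the Higgs potential lies, and we know its curvature there. The next thing to learn is the third derivative, which tells us how strongly the Higgs interacts with itself. This is much harder to measure than the coupling of the Higgs to the $Z$. A future lepton collider will determine the $Zh$ cross section to a few parts in a thousand, while the self-coupling will remain uncertain by ten percent or more. It is natural to ask how much the first measurement tells us about the second.

The question is cleanest when the new physics carries no Standard Model charges. Craig \cite{Craig} emphasized that heavy states of this kind, coupled through $|H|^2$, generate just two dimension-six operators,
\begin{equation}
\delta\mathcal L=\frac{c_H}{\Lambda^2}\,\frac12\left(\partial_\mu|H|^2\right)^2+\frac{c_6}{\Lambda^2}\,|H|^6 ,
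\label{eq:ops}
\end{equation}
and mapped out the reach of the ILC and CEPC with $c_H$ and $c_6$ treated as independent. The projections have since been sharpened by global fits \cite{DiVita,Maura:self} and by loop effects at the $Z$ pole \cite{Maura:teraZ,Haisch}. The analysis of \cite{Maura:self} finds a $1\sigma$ precision on the self-coupling at FCC-ee of $18\%$ if only $|H|^6$ is present, and $24\%$ if the other bosonic operators float.

Less is known about which parts of the plane a neutral sector can occupy. Causality and unitarity fix the sign of $c_H$ under suitable conditions \cite{Ahmed}. Models with one singlet have been studied in detail, largely through numerical scans \cite{Gupta,Chen,DiLuzio,Bahl}. The closest general statement is due to Durieux, McCullough and Salvioni \cite{DMS}. They argue by power counting that, absent fine-tuning, the fractional shifts in the $hhh$ and $hZZ$ couplings from any new physics at a mass $M$ satisfy
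\begin{equation}
\left|\frac{\dk}{\delta\kappa_V}\right|\lesssim\min\left[\left(\frac{4\pi v}{m_h}\right)^2,\ \frac{M^2}{m_h^2}\right],
\label{eq:DMS}
\end{equation}
where the first entry is about $600$. Vacuum stability has not appeared to add much. A reduced self-coupling threatens an instability, but higher powers of $|H|^2$ can cure it \cite{Falkowski,DMS}, and for this reason Ref.~\cite{DiLuzio} concluded that stability gives no model-independent bound on $c_6$.

Here I show that neutral sectors are different, because the term that cures the instability is itself controlled by the $Zh$ cross section. For these sectors the estimate (\ref{eq:DMS}) can be replaced by an inequality with nearly optimal constants. On the negative side, the number $600$ becomes $33$.

A few words on scope. I consider renormalizable sectors that communicate with the Standard Model only through $|H|^2$, which excludes kinetic mixing and the neutrino portal. I work at the first order in the loop expansion at which the Higgs couplings are modified, and I judge stability from the classical potential. The experimental precisions are taken from the literature.

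\section{Higgsstrahlung as a Tool for Understanding}

Suppose that $Zh$ production is measured and agrees with the Standard Model. There are two things we would like to know about a neutral sector that has escaped detection:
\begin{itemize}
\item {\it How far can it lower the self-coupling?} The answer will be set by vacuum stability, and grows only as the square root of the couplings of the sector.
\item {\it How far can it raise the self-coupling?} The answer will be linear in those couplings, and so can be much larger.
\end{itemize}
A neutral sector reaches the Higgs either by mixing with it or through loops. After fixing notation, I treat these two cases in turn and then combine them.

\subsection{Parameterizing the neutral sector}

Take $v=246$~GeV and $m_h=125$~GeV, and define
\begin{equation}
J=|H|^2-\frac{v^2}{2},\qquad r=\frac{m_h^2}{v^2}=0.258 .
\end{equation}
In unitary gauge $J=vh+h^2/2$. Let $s=(s_1,s_2,\dots)$ be any finite collection of real neutral scalars, measured from their vacuum values. The general renormalizable potential with a stationary point at $J=s=0$ is
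\begin{equation}
V=\lambda J^2+J\left(a\cdot s+\tfrac12 s^TKs\right)+\tfrac12s^TM^2s+V_3(s)+V_4(s),
\label{eq:V}
\end{equation}
where $V_3$ and $V_4$ are homogeneous cubic and quartic polynomials. The symmetric matrices $K$ and $M^2$ need not commute. The scalars may also couple to hidden fermions and gauge bosons. Until Section~\ref{sec:meta}, I assume that our vacuum is a global minimum, so that $V\ge0$.

Such a sector rescales the couplings of the Higgs to Standard Model fermions and gauge bosons by a common factor $\kappa_V$. Define
\begin{equation}
z=1-\kappa_V^2,\qquad\text{so that}\qquad \frac{\delta\sigma_{Zh}}{\sigma_{Zh}}=-z
\end{equation}
at leading order. For heavy states $z=c_Hv^2/\Lambda^2$, which is the quantity interpreted in \cite{Craig} as the ``size'' of the Higgs. I assume $z\le1/4$ throughout.

For the self-coupling, let $\kappa_\lambda$ be the zero-momentum cubic vertex of the Higgs mass eigenstate, with the field normalized to unit pole residue, in units of $3m_h^2/v$. Its shift from the Standard Model value at the same order is $\dk$.

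We also need a measure of coupling strength that makes sense for any number of fields. Let $\lambda_{abcd}$ be the fourth derivatives of $V$ with respect to all real scalars, including the four in $H$. Define $u$ as the largest absolute eigenvalue of the map $X_{ab}\mapsto\lambda_{abcd}X_{cd}$ on symmetric matrices. The largest $s$-wave amplitude produced by the quartic couplings is then $|a_0|=u/32\pi$. The usual unitarity argument \cite{LQT}, in the form $|\mathrm{Re}\,a_0|\le1/2$, requires
\begin{equation}
u\le16\pi .
\end{equation}

For any unit vector $n$ in the space of neutral scalars, write
\begin{equation}
a_n=a\cdot n,\quad k=n^TKn,\quad M_n^2=n^TM^2n,\quad \mu=6V_3(n),\quad \eta=24V_4(n).
\label{eq:proj}
\end{equation}
The matrices $\frac12\mathbf 1_4$ (acting on the components of $H$) and $nn^T$ are orthonormal. Between them, the map above has matrix elements
\begin{equation}
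\begin{pmatrix}12\lambda&2k\\2k&\eta\end{pmatrix}.
\label{eq:block}
\end{equation}
Each entry is at most $u$ in magnitude, and so is the expectation value in the vector $(1,1)/\sqrt2$. Hence, for every $n$,
\begin{equation}
12\lambda\le u,\qquad \eta\le u,\qquad 2|k|\le u,\qquad 6\lambda+2k+\tfrac12\eta\le u .
\label{eq:u}
\end{equation}

\subsection{Bounding the self-interaction with mixing}
\label{sec:tree}

If $a\neq0$, the Higgs mixes at tree level. Its mass eigenvector in $(h,s)$ space can be written as $c\,(1,t\,n)$ for some unit vector $n$, with $c=\cos\theta$ and $t=\tan\theta$ positive. Then $\kappa_V=c$ and $z=\sin^2\theta$. Everything that follows takes place in the plane spanned by $h$ and $n$, which is why the number of fields drops out.

Projecting the eigenvalue equation onto $h$ and onto $n$ gives $2\lambda v^2+va_nt=m_h^2$ and $va_n+M_n^2t=m_h^2t$. Equivalently,
\begin{equation}
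a_nt=-v(2\lambda-r),\qquad M_n^2t^2=v^2\left(2\lambda-r+rt^2\right).
\label{eq:eig}
\end{equation}
The mass matrix is positive semidefinite, so its $hh$ entry obeys $2\lambda v^2\ge c^2m_h^2$. Together with $z\le1/4$, these relations imply
\begin{equation}
\lambda\ge\tfrac38r,\qquad u\ge\tfrac92r,\qquad M_n^2t^2\le2\lambda v^2 .
\label{eq:aux}
\end{equation}

The third derivative of $V$ along the eigenvector is $c^3(6\lambda v+3a_nt+3kvt^2+\mu t^3)$, as in the one-singlet model \cite{DiLuzio}. By (\ref{eq:eig}), the first two terms in parentheses add up to $3m_h^2/v$. Therefore
\begin{equation}
\kappa_\lambda=c^3+\frac{c\,g}{r}\,z,\qquad g\equiv k+\frac{\mu t}{3v},
\label{eq:kappa}
\end{equation}
and our task is to bound the single number $g$.

Positivity of $V$ along the straight line through the eigenvector limits only $|\kappa_\lambda|$, and would allow the self-coupling to vanish. We do much better by following the parabola\footnote{Studying the one-singlet potential in the plane of $|H|^2$ and $s$ is familiar from work on the electroweak phase transition, e.g.\ \cite{EKR}.}
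\begin{equation}
s=\frac{tJ}{v}\,n ,
\label{eq:path}
\end{equation}
which has the same tangent at the vacuum. On this curve the coefficient of $J^2$ in $V$ is $\lambda+a_nt/v+M_n^2t^2/2v^2$, and (\ref{eq:eig}) reduces this to $r/2c^2$. The coefficient of $J^3$ is $gt^2/2v^2$. So we have, exactly,
\begin{equation}
V=J^2\left(\frac{r}{2c^2}+\frac g2\,Y+\frac{\eta}{24}\,Y^2\right),\qquad Y\equiv\frac{t^2J}{v^2}.
\label{eq:curve}
\end{equation}
The masses of the new states have disappeared. There are no terms beyond $J^4$, and the coefficient of $J^4$ is a quartic coupling times $t^4\simeq z^2$.

Stability requires the bracket to be non-negative for all $Y>0$. This means $\eta\ge0$ and $cg\ge-\sqrt{r\eta/3}$. Substituting in (\ref{eq:kappa}) gives a floor for the self-coupling,
\begin{equation}
\boxed{\ \kappa_\lambda\ \ge\ (1-z)^{3/2}-z\sqrt{\frac{\eta}{3r}}\ }
\label{eq:floor}
\end{equation}

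At given $z$ and $\eta$ this cannot be improved. For $b,d>0$, consider one singlet with
\begin{equation}
V=\frac d2\left(J-\frac{vs}{t}\right)^2+\frac r2\left(J-bs^2\right)^2+\frac r2\left(vs-bts^2\right)^2 .
\end{equation}
This is a sum of squares, so our vacuum is a global minimum. The quadratic part is $\frac12dv^2(h-s/t)^2+\frac12m_h^2(h^2+s^2)$. It has the required Higgs eigenvector, and a second state of squared mass $m_h^2+dv^2/z$. We read off $g=-2rb/c^2$ and $\eta=12rb^2/c^2$, which give equality in (\ref{eq:floor}). The floor is thus attained at every mixing angle and for every singlet mass above $m_h$.

For the ceiling, positivity of $V$ on the line $J=0$, $s\propto n$ requires $\mu^2\le3M_n^2\eta$. With (\ref{eq:aux}), this gives
\begin{equation}
\frac{|\mu|t}{3v}\le\sqrt{\frac{2\lambda\eta}{3}}\le3\lambda+\frac{\eta}{18}.
\end{equation}
Then $2g\le2k+6\lambda+\eta/9\le u$, by the last inequality in (\ref{eq:u}). Since $1-\frac32z\le c^3\le1$, the two bounds together read
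\begin{equation}
-\left(\frac32+\sqrt{\frac{u}{3r}}\right)z\ \le\ \dk\ \le\ \frac{u}{2r}\,z .
\label{eq:tree}
\end{equation}

\subsection{Bounding the self-interaction without mixing}
\label{sec:loop}

If $a=0$, then $2\lambda=r$ and the first effects appear at one loop. This case includes the ``nightmare scenario'' of a singlet with an unbroken $\mathbb Z_2$ \cite{CEM,Curtin}, though I will not assume any symmetry. I take the mass eigenstates that couple through $K$ to be heavier than $m_h/2$, so that the Higgs cannot decay to them in pairs.\footnote{Goldstone bosons of hidden symmetries do not couple through $K$ when $a=0$. In terms of unshifted fields $S$ with linear portal $|H|^2A\cdot S$, we have $a=A+K\langle S\rangle$. A symmetry generator $\tau$ commutes with $K$ and annihilates $A$, so $K\tau\langle S\rangle=\tau a=0$.} I also assume that no state able to mix with the Higgs is degenerate with it.

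Loops may induce mixing, but this enters $z$ quadratically. It enters $\kappa_\lambda$ linearly only when multiplied by the $hhs$ vertex, which vanishes for $a=0$. The hidden self-interactions, fermions and gauge bosons therefore first matter at two loops. What remains is the Euclidean action
\begin{equation}
\Gamma[J]=\tfrac12\Tr\log\left(-\partial^2+M^2+KJ\right).
\end{equation}
Let $C_H$ and $C_6$ be the resulting coefficients of $\frac12(\partial_\mu J)^2$ and $J^3$ in the Lagrangian. They are defined about the physical vacuum for any masses, and reduce to $c_H/\Lambda^2$ and $c_6/\Lambda^2$ for heavy states.

For loop momentum $\ell$, set
\begin{equation}
y=\ell^2,\qquad G=(y+M^2)^{-1},\qquad B=GKG,
\end{equation}
and recall that $\int d^4\ell/(2\pi)^4=\int y\,dy/16\pi^2$ for rotationally invariant integrands. The term in $\Gamma$ quadratic in $J$ has the integrand $-\frac14|J(p)|^2\,\Tr[KG(\ell)KG(\ell+p)]$. After averaging over angles and integrating by parts, the order-$p^2$ part of this trace is
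\begin{equation}
-\frac{p^2}{8}\Tr\left[K\frac{\partial G}{\partial\ell_\mu}K\frac{\partial G}{\partial\ell_\mu}\right]=-\frac{p^2}{2}\,y\Tr B^2 .
\end{equation}
The surface term vanishes. It follows that
\begin{equation}
C_H=\frac1{64\pi^2}\int_0^\infty dy\,y^2\,\Tr B^2 .
\end{equation}
The cubic term in the potential has the integrand $\frac16J^3\Tr(KG)^3$. Since $dG/dy=-G^2$, cyclicity of the trace gives $\frac{d}{dy}\Tr(KG)^3=-3\Tr(KB^2)$. Integrating by parts, again with no boundary term,
\begin{equation}
C_6=-\frac1{96\pi^2}\int_0^\infty dy\,y\,\Tr(KG)^3=-\frac1{64\pi^2}\int_0^\infty dy\,y^2\,\Tr\left(KB^2\right).
\end{equation}
The same matrix $\rho=\int_0^\infty dy\,y^2B^2$ appears in both coefficients. It is positive semidefinite because $B$ is real and symmetric. We conclude that
\begin{equation}
\boxed{\ C_6=-\bar k\,C_H,\qquad \bar k=\frac{\Tr(\rho K)}{\Tr\rho}\in[k_{\min},k_{\max}]\ }
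\label{eq:identity}
\end{equation}
where $k_{\min}$ and $k_{\max}$ are the extreme eigenvalues of $K$. For one field these formulae give $C_H=k^2/192\pi^2M^2$ and $C_6=-kC_H$, in agreement with \cite{Henning}. The content of (\ref{eq:identity}) is that no multiplicity, mass hierarchy or off-diagonal coupling can push the ratio outside the spectrum of $K$.

That spectrum is easily bounded. From (\ref{eq:u}), $2k_{\max}\le u$. Along the ray $s=\sqrt\beta\,h\,n$, the quartic part of the potential is
\begin{equation}
\tfrac14h^4\left(\lambda+k\beta+\tfrac16\eta\beta^2\right).
\label{eq:ray}
\end{equation}
Its positivity for all $\beta>0$ is the standard copositivity condition $k\ge-\sqrt{2\lambda\eta/3}$ \cite{Kannike}. Choosing $n$ to be the lowest eigenvector of $K$, we obtain
\begin{equation}
k_{\min}\ge-k_*,\qquad k_*=\sqrt{ru/3}.
\end{equation}

It remains to pass to $z$ and $\kappa_\lambda$ without assuming that the states are heavy. The inverse Higgs propagator is $p^2-V_{\rm eff}''+v^2\Pi(p^2)$, where in the mass basis
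\begin{equation}
\Pi(p^2)=-\frac1{32\pi^2}\sum_{ij}K_{ij}^2\int_0^1dx\,\log\left[1-\frac{x(1-x)p^2}{xM_i^2+(1-x)M_j^2}\right].
\end{equation}
This function vanishes at the origin, and is increasing and convex up to $p^2=m_h^2$. Therefore
\begin{equation}
0\ \le\ z_0\equiv v^2\Pi'(0)\ \le\ z_1\equiv\frac{v^2\Pi(m_h^2)}{m_h^2}\ \le\ z=v^2\Pi'(m_h^2),
\label{eq:order}
\end{equation}
with $z_0=v^2C_H$. The pole condition is $V''_{\rm eff}=m_h^2(1+z_1)$. Because $V_{\rm eff}$ depends on $h$ only through $J$, its third derivative at the minimum is $3V''_{\rm eff}/v-6C_6v^3$. Multiplying by the residue factor $(1-z)^{3/2}$ and using (\ref{eq:identity}), we find
\begin{equation}
\dk=-\frac32z+z_1+\frac{2\bar k}{r}\,z_0 .
\label{eq:dkloop}
\end{equation}
By (\ref{eq:order}), this is at most $(u/r-\frac12)z$ and at least $-\frac32z-(2k_*/r-1)z_0$. Since $u\ge6r$ we have $2k_*>r$, so the lower bound survives the replacement of $z_0$ by $z$. Thus\footnote{For heavy states one may prefer to define $\kappa_\lambda$ with all three legs on shell. This removes $z_1$ from (\ref{eq:dkloop}), and turns the $\frac12$ in the lower bound into $\frac32$. For light states, the vertex probed in pair production is a momentum-dependent form factor, and the bound refers to its value at zero momentum.}
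\begin{equation}
-\left(\frac12+\frac{2k_*}{r}\right)z\ \le\ \dk\ \le\ \frac ur\,z .
\label{eq:loop}
\end{equation}

\subsection{Probing the Neutral Wedge}
\label{sec:wedge}

Since $u>3r$, the interval (\ref{eq:tree}) lies inside the interval (\ref{eq:loop}). With or without mixing, a stable neutral sector therefore satisfies, at leading order,
\begin{equation}
\boxed{\ -\left(\frac12+2\sqrt{\frac{u}{3r}}\right)z\ \le\ \dk\ \le\ \frac ur\,z\ }
\label{eq:main}
\end{equation}
The same holds when $a$ is so small that $\sin^2\theta$ counts as a one-loop quantity. The two contributions to $z$ and to $\dk$ then add at leading order, and the wedge is closed under addition. At the unitarity limit $u=16\pi$, it becomes
\begin{equation}
-16.6\,z\ \le\ \dk\ \le\ 195\,z .
\label{eq:numbers}
\end{equation}
With $z\simeq2|\delta\kappa_V|$, this says that $\dk/|\delta\kappa_V|$ lies between $-33$ and $+390$. The estimate (\ref{eq:DMS}) allows up to $600$ with either sign.

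There is almost no room to tighten (\ref{eq:numbers}) at this order. For one heavy $\mathbb Z_2$-odd scalar, (\ref{eq:dkloop}) gives $\dk/z\to2k/r-\frac12$. The eigenvalues that define $u$ are $4\lambda$, $2k$ and those of (\ref{eq:block}). The stable potential $\frac r2(J-4s^2)^2+\frac12M^2s^2$ has $u=49.9$ and $\dk/z\to-16.5$. The choice $k=24.7$, $\eta=0$ is stable for $M^2>kv^2/2$, and has $u=50.2$ and $\dk/z\to191$. Both respect $u\le16\pi\simeq50.3$.

Now suppose that the $Zh$ cross section agrees with the Standard Model to a fractional precision $\epsilon$. Writing any of our floors as $\dk\ge-Nz$, we get $\dk\ge-N\epsilon$. The resulting limits are shown in Table~\ref{tab:limits}, together with the metastable versions derived below.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\toprule
 & $N$ & ILC & CEPC & FCC-ee\\
\midrule
$Zh$ precision $\epsilon$ & & $0.88\%$ & $0.51\%$ & $0.30\%$\\
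Earlier limit on $\dk$ & & $-27\%$ & $-35\%$ & $-18\%$\\
\midrule
Stable, tree-level mixing & $9.6$ & $-8.4\%$ & $-4.9\%$ & $-2.9\%$\\
Stable, general & $16.6$ & $-14.6\%$ & $-8.5\%$ & $-5.0\%$\\
Long-lived, tree-level mixing & $14.5$ & $-12.7\%$ & $-7.4\%$ & $-4.3\%$\\
Long-lived, general & $21.4$ & $-18.8\%$ & $-10.9\%$ & $-6.4\%$\\
\bottomrule
\end{tabular}
\caption{Leading-order $1\sigma$ lower limits on $\dk$ for neutral sectors with $u\le16\pi$, from the inclusive $Zh$ rate alone. The first two rows are taken from \cite{Craig} for the ILC and CEPC (converting $c_6$ to $\dk$), and from \cite{Maura:self} for FCC-ee. The earlier limits vary the self-coupling alone and do not assume neutrality. No theoretical error has been added to $\epsilon$.}
\label{tab:limits}
\end{table}

With the same experimental input as \cite{Craig}, the CEPC limit improves by a factor of four. At FCC-ee the gain over the single-operator fit of \cite{Maura:self} is a factor of $3.6$, rising to six for tree-level mixing. The limit of $-5\%$ is also tighter than the roughly $11\%$ now projected for pair production at a $550$~GeV linear collider \cite{LCF}. It is comparable to the precision quoted for FCC-hh in \cite{DMS}.

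The self-coupling also feeds back into $Zh$ at the next order \cite{McCullough}. Keeping this one higher-order effect for heavy states, as in \cite{Craig}, we have
\begin{equation}
\frac{\delta\sigma_{Zh}}{\sigma_{Zh}}\simeq-z+C_1\,\dk,\qquad C_1\simeq0.014\ \text{ at }240\text{ GeV}.
\end{equation}
For $\dk<0$ the two terms have the same sign, so including this effect would only strengthen Table~\ref{tab:limits}. For $\dk>0$ they can cancel, which is why a single cross section leaves an unbounded band in the $(c_H,c_6)$ plane. But the ceiling in (\ref{eq:main}) says that $z\ge r\,\dk/u$, and so
\begin{equation}
\dk\le\frac{\epsilon}{r/u-C_1}\qquad\text{whenever}\qquad u<\frac{r}{C_1}\simeq18 .
\end{equation}
For $u\le4$ and $\epsilon=0.3\%$, for instance, the band shrinks to the interval $-1.5\%\le\dk\le6\%$.

At stronger coupling the cancellation is real: one heavy scalar with $k\simeq9$ achieves it. The wedge then gives no upper limit from a single rate, and one needs a second energy, the $Z$ pole or pair production. This is consistent with the large positive shifts found in \cite{Bahl}.

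\section{Higgsstrahlung as a Tool for Exploration}

A floor is also useful if nature turns out to lie below it, because one of its assumptions must then fail. Two of those assumptions deserve a closer look. Absolute stability turns out to be inessential, while neutrality is indispensable.

\subsection{Exploring the Metastable Frontier}
\label{sec:meta}

Our vacuum need only outlast the age of the universe. Consider a localized Euclidean field configuration with kinetic integral $T=\frac12\int d^4x\,(\partial\phi)^2$ and potential integral $U=\int d^4x\,V$. If $U<0$, its action has the maximum $T^2/4|U|$ under rescalings of $x$. The least bounce action is the infimum of this quantity over such configurations \cite{CGM,Blum}, and a sufficient lifetime requires an action of roughly $400$ or more. I therefore call the vacuum long-lived if it is a local minimum and
\begin{equation}
T^2+4S_*U\ge0,\qquad S_*=400,
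\label{eq:life}
\end{equation}
for every localized configuration. Any trial configuration then yields a valid inequality, and there is no need to find the bounce.

Begin with mixing. Let $f=e^{-x^2}$, in arbitrary units of length, for which
\begin{equation}
\int d^4x\,f^m=\frac{\pi^2}{m^2},\qquad\int d^4x\,(\partial f)^2=\pi^2,\qquad\int d^4x\,f^2(\partial f)^2=\frac{\pi^2}8 .
\end{equation}
Place the fields on the parabola (\ref{eq:path}), with $Y=\alpha f^2$ and $\alpha>0$. The Higgs kinetic term is $(\partial J)^2/[2(v^2+2J)]$, which is at most $(\partial J)^2/4J$. Adding the singlet kinetic term and using (\ref{eq:curve}),
\begin{equation}
T\le\frac{\pi^2v^2}{t^2}\,\alpha\left(1+\frac\alpha4\right),\qquad
U=\frac{\pi^2v^4}{t^4}\,\alpha^2\left(\frac{r}{32c^2}+\frac{g\alpha}{72}+\frac{\eta\alpha^2}{1536}\right).
\end{equation}
The factors of $v/t$ cancel in (\ref{eq:life}), so small mixing does not protect the vacuum from decay. Writing $\eta_*=\eta+24\pi^2/S_*$, we need
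\begin{equation}
\frac1{32}\left(\frac r{c^2}+\frac{8\pi^2}{S_*}\right)+\frac{\alpha}{72}\left(g+\frac{9\pi^2}{S_*}\right)+\frac{\eta_*\alpha^2}{1536}\ge0
\end{equation}
for all $\alpha>0$. Using $c\le1$ and $\eta\le16\pi$, this gives
\begin{equation}
cg\ \ge\ -\frac{9\pi^2}{S_*}-\frac98\sqrt{\frac{\eta_*}{3}\left(r+\frac{8\pi^2}{S_*}\right)}\ \ge\ -3.35 .
\end{equation}
Equation (\ref{eq:kappa}) then implies $\dk\ge-14.5\,z$.

For the ceiling, take $J=0$ and $s=\alpha fn$, with $\alpha$ of either sign. Now (\ref{eq:life}) reads
\begin{equation}
\frac{M_n^2}8+\frac{\mu\alpha}{54}+\frac{\eta_*\alpha^2}{384}\ge0,
\end{equation}
so that $\mu^2\le\frac{243}{64}M_n^2\eta_*\le4M_n^2\eta_*$. With (\ref{eq:aux}) we get $2|\mu|t/3v\le2\sqrt{\lambda\eta_*}\le2\lambda+\eta_*/2$. Then (\ref{eq:u}) gives
\begin{equation}
2g\le u-4\lambda+\frac{12\pi^2}{S_*}<u,
\end{equation}
because $4\lambda\ge\frac32r>0.38$ while $12\pi^2/S_*<0.30$. The ceiling in (\ref{eq:tree}) is unchanged.

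Without mixing, stability entered only through $k_*$. Take $(h,s)=\alpha f\,(1,\sqrt\beta\,n)$, now with any compactly supported $f\ge0$, and send $\alpha\to\infty$ so that only the quartic terms (\ref{eq:ray}) survive. Then let $f$ approach $1/(1+x^2)$, the profile familiar from the decay of the Standard Model vacuum \cite{IRS}. It has $\int d^4x\,(\partial f)^2=4\pi^2/3$ and $\int d^4x\,f^4=\pi^2/6$. With $\xi=8\pi^2/3S_*$, the condition (\ref{eq:life}) becomes
\begin{equation}
\lambda+k\beta+\tfrac16\eta\beta^2+\xi(1+\beta)^2\ge0
\end{equation}
for all $\beta>0$. Therefore
\begin{equation}
k\ge-2\xi-2\sqrt{(\lambda+\xi)\left(\tfrac16\eta+\xi\right)}\ge-2.70 .
\end{equation}
Using this value of $k_*$ in (\ref{eq:loop}), and combining the two cases, the wedge for a long-lived vacuum is
\begin{equation}
-21.4\,z\ \le\ \dk\ \le\ 195\,z .
\label{eq:meta}
\end{equation}
Metastability lowers the floor by less than a third. Unlike (\ref{eq:floor}), this lower edge is not claimed to be optimal, since better trial configurations may raise it.

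\subsection{Exploring the Charged Frontier}

The floor does not survive once the new states carry electroweak charge. Consider a second doublet $H'$ with no Yukawa couplings, and the stable potential
\begin{equation}
V=\lambda\left(J+2\gamma\,\mathrm{Re}\,H^\dagger H'\right)^2+M^2|H'|^2 .
\end{equation}
In the plane of the two CP-even fields, the light eigenvector is $c\,(1,-t)$, where $2\lambda(1-\gamma t)=r$ and $M^2=m_h^2(1+\gamma/t)$. Its tree-level couplings to fermions and gauge bosons are all rescaled by $c$, just as for a singlet. At a distance $\varphi$ along this eigenvector, the expression in parentheses equals $vc(1-\gamma t)\varphi+\frac12c^2(1-2\gamma t)\varphi^2$. It follows that
\begin{equation}
\kappa_\lambda=c^3\,(1-2\gamma t).
\end{equation}
The shift is now of order $\sqrt z$. For $\gamma=3$ and $z=0.3\%$ we find $M\simeq930$~GeV and $\dk=-33\%$, five times what (\ref{eq:meta}) would permit.

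This example is within the unitarity limit. In terms of the eight real fields, the quartic potential is $\frac\lambda4(\phi^TQ\phi)^2$ with $Q=\left(\begin{smallmatrix}1&\gamma\\\gamma&0\end{smallmatrix}\right)\otimes\mathbf 1_4$. Hence $u\le2\lambda(\Tr Q^2+2\|Q\|^2)<32$. The custodial quadruplet studied in \cite{DMS} is another charged sector that lowers the self-coupling with little effect on $Zh$.

A self-coupling measured well below (\ref{eq:meta}) would thus carry information about quantum numbers. It would rule out, all at once, the neutral sectors considered here for which the leading order is reliable. The natural suspects would then be electroweak-charged states, other portals or strong dynamics.

\section{Conclusions}

For neutral new physics, the size of the Higgs and its self-interaction cannot be varied independently. At tree level they are tied together by the exact form of the potential along one parabola, and at one loop by the fact that $-C_6/C_H$ is an average of the portal couplings. The result is the wedge (\ref{eq:main}), valid for any number of fields and nearly saturated on both sides.

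These are leading-order statements. I have not bounded the higher orders, which can be substantial at large coupling \cite{Bahl}. The numbers at $u=16\pi$ should be read as the envelope of all leading-order predictions, and the wedge is considerably narrower where perturbation theory is most accurate.

For the collider program, the lesson depends on the sign. A neutral sector can raise the self-coupling appreciably while staying hidden in $Zh$, provided its couplings are large, and direct measurements are needed to find it. It cannot lower the self-coupling by more than about five to six percent without shifting the $Zh$ rate by the $0.3\%$ that FCC-ee is expected to resolve.

\end{document}
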